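\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}

\title{Guarantees for surface reconstruction by radial basis functions -- with applications to the choice of offset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
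\maketitle

\begin{abstract}
This article concerns the standard radial basis function method for reconstructing a closed surface in $\R^3$. The signed distance is interpolated with the kernel $|x|$ at sample points and at points offset by $\pm\ep$ along the normals, and the zero set is extracted. The obstacle to an analysis is that the topology of a zero set depends on pointwise values of the gradient, which the native space of this kernel does not control.

We prove that the reconstruction is isotopic to the surface whenever $\ep+h^2/\ep$ is small, where $h$ is the fill distance. No separation of the samples is needed. The condition is sharp: if $\ep=o(h^2)$, the method can confuse inside and outside, even for quasi-uniform samples of a sphere. We then determine how accuracy depends on the offset. For quasi-uniform samples of a smooth surface the Hausdorff error is $O(h^3/\ep)$ when $\ep\ge h$ and $O(\ep^2+h^3\log(1/h))$ when $\ep\le h$, and none of the exponents can be improved. Thus $\ep=h^{3/2}$ gives third order accuracy up to a logarithm, whereas an offset proportional to $h$ guarantees only second order.
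{\let\thefootnote\relax
\footnotetext{2020 \emph{Mathematics Subject Classification}. 65D12, 65D17, 41A25, 31B30.}
\footnotetext{\emph{Key words and phrases}. implicit surface, surface spline, off-surface points, isotopy, layer potential.}}
\end{abstract}

\section{Introduction}
Let $\M\subset\R^3$ be a closed surface with outward normal $n$ and signed distance $d$, and let $\Xi\subset\M$ be a finite sample with fill distance $h$. Given an \emph{offset} $\ep>0$, put $\xi^\pm=\xi\pm\ep n(\xi)$ and $Z=\{\xi^-,\xi,\xi^+\mid\xi\in\Xi\}$. The method of Carr et al.\ \cite{Carr} (see also Turk and O'Brien \cite{TO}) computes the unique function
\begin{equation}\label{interpolant}
s=\sum_{z\in Z}a_z|\cdot-z|+p,\qquad p\text{ affine},\qquad \sum_{z\in Z} a_z=0,\qquad\sum_{z\in Z} a_zz=0,
\end{equation}
which agrees with $d$ on $Z$, and follows its zero set outward from the samples. The basic fact about $s$ is due to Duchon \cite{Duchon}.

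\begin{result}
Among all functions which agree with $d$ on $Z$, the function $s$ minimizes $\int_{\R^3}|\nabla^2s|^2$.
\end{result}

If all nodes lie on the surface, much more is known. Write $I_\Xi f$ for the interpolant of the form \eqref{interpolant} with nodes $\Xi$. Schaback's doubling argument \cite{Schaback} was carried to manifolds by Fuselier and Wright \cite{FW}, and to stronger norms by Hangelbroek, Rieger and Wright \cite{HRW}. For our kernel it gives the following.

\begin{result}
Let $\M$ be a smooth algebraic surface, let $\Xi$ be quasi-uniform, and let $f=\int_\M|\cdot-y|\,\nu(y)\diff\sigma(y)$, where $\nu\in L_2(\M)$ annihilates affine functions. Then
$$\|f-I_\Xi f\|_{H^t(\M)}\le Ch^{3-t}\|\nu\|_{L_2(\M)},\qquad 0\le t<2.$$
\end{result}

Neither result describes the zero set of $s$. For that one must keep $\nabla s$ away from zero, and neither $H^2(\R^3)$ nor $H^t(\M)$ with $t<2$ controls a gradient pointwise. Indeed, $s$ generally has a conical singularity at each node.

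Two questions have therefore remained. The first is whether the method recovers the topology of $\M$ from a dense sample. Such guarantees exist for Delaunay methods, beginning with Amenta and Bern \cite{AB} (see \cite{Shewchuk} for recent bounds), and for implicit functions built from local averages \cite{Kolluri,DS,CC}. To our knowledge there is none for \eqref{interpolant}, although the method and its descendants remain in use \cite{CG}. The second question is how to choose $\ep$. Drake, Fuselier and Wright \cite[Section 1.1]{DFW} note that the method is sensitive to this parameter and that optimal choices are lacking.

We answer both questions for exact points and normals. The topology is correct as soon as
$$\ell:=\ep+h^2/\ep$$
is small. For smooth $\M$, quasi-uniform $\Xi$ and $\ep=h^\alpha$, the worst-case Hausdorff error is as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$0<\alpha\le1$&$1\le\alpha<3/2$&$3/2\le\alpha<2$&$\alpha>2$\\\hline
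$h^{3-\alpha}$&$h^{2\alpha}$&$h^3$, up to $\log(1/h)$&the method can fail
\end{tabular}
\end{center}
At $\alpha=1$, the lower bound is proved when $\ep$ is a sufficiently large multiple of $h$.

We compare $s$ with layer potentials on $\M$, and measure in a negative norm how well their densities are matched by measures on the nodes. This way of treating potentials is due to DeVore and Ron \cite{DR}, and to \cite{HRW} for densities on manifolds. To obtain pointwise bounds we localize it. Above the sampling scale we use the compactness method of Avellaneda and Lin \cite{AL}. Below that scale we use the theorem of Mayboroda and Maz'ya \cite{MM} on biharmonic functions in arbitrary domains, which makes separation unnecessary. The length $h^2/\ep$ plays the role of the ``strange term'' of Cioranescu and Murat \cite{CM}.

\paragraph{Outline}
Section \ref{S_background} collects notation and facts about the native space and layer potentials. Section \ref{S_local} turns negative norm bounds into pointwise bounds. The remaining sections contain
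\begin{itemize}
\item the topological guarantee, for surfaces of positive reach (Theorem \ref{T_topology});
\item error estimates for large and small offsets (Theorems \ref{T_large} and \ref{T_small});
\item lower bounds on the sphere, and an example of failure (Theorems \ref{T_lower} and \ref{T_failure}).
\end{itemize}
An appendix proves the sampling inequalities used throughout.

\section{Background}\label{S_background}
We write $h=\max_{x\in\M}\dist(x,\Xi)$, and $q$ for the least distance between two samples. The \emph{mesh ratio} is $h/q$. Surface measure is $\sigma$, and $T_r=\{|d|<r\}$. Balls are open, and $\kappa B$ is the concentric dilate of $B$. Note that $\ell\ge2h$.

The method commutes with dilations, so the following normalization costs nothing.

\begin{assumption}\label{A_reach}
The surface $\M$ bounds a bounded open set, is of class $C^{1,1}$, and has reach at least $1$.
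\end{assumption}

This assumption is in force throughout. It implies (see \cite{Federer}) that $(x,t)\mapsto x+tn(x)$ is bi-Lipschitz from $\M\times(-\frac12,\frac12)$ onto $T_{1/2}$, where $\nabla d(x+tn(x))=n(x)$ and $|\nabla^2d|\le2$. Moreover, in balls of a fixed radius $\M$ is a uniformly $C^{1,1}$ graph over its tangent plane, and
\begin{equation}\label{flat}
|n(x)\cdot(y-x)|\le\tfrac12|y-x|^2,\qquad x,y\in\M.
\end{equation}
Constants are absolute in Sections \ref{S_local} and \ref{S_topology}. In later sections they may depend on $\M$, and on a bound for the mesh ratio when one is assumed.

\subsection{The native space}
Let $\Nn$ be the space of continuous $v$ with $\nabla^2v\in L_2(\R^3)$. Put $\langle u,v\rangle=\int\nabla^2u:\nabla^2v$ and $|v|_\Nn=\langle v,v\rangle^{1/2}$. We have $\Delta^2|x|=-8\pi\delta_0$. If a compactly supported measure $\mu$ annihilates affine functions, then $|\cdot|*\mu\in\Nn$ and \cite{Duchon}
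\begin{equation}\label{representation}
\langle|\cdot|*\mu,v\rangle=-8\pi\int v\diff\mu,\qquad v\in\Nn.
\end{equation}
In particular, $\langle s,v\rangle=0$ whenever $v\in\Nn$ vanishes on $Z$.

For $E\subset\M$, let $E^r$ be its $r$-neighborhood in $\R^3$. The next lemma is proved in Appendix \ref{S_sampling}.

\begin{lemma}\label{L_sampling}
There are absolute constants $c,C,K$ such that the following hold for measurable $E\subset\M$.
\begin{itemize}
\item[(a)] If $\ell\le c$ and $v\in H^2(E^{K\ell})$ vanishes on $Z$, then
$\|v\|_{L_2(E)}+\|\nabla v\|_{L_2(E)}\le C\ell^{1/2}\|\nabla^2v\|_{L_2(E^{K\ell})}$.
\item[(b)] If $h\le c$ and $v\in H^2(E^{Kh})$ vanishes on $\Xi$, then
$\|v\|_{L_2(E)}\le Ch^{3/2}\|\nabla v\|_{H^1(E^{Kh})}$.
\end{itemize}
\end{lemma}

No nonzero affine function vanishes on $\M$. Hence $\|v\|_{H^2(B)}\le C(|v|_\Nn+\|v\|_{L_2(\M)})$ for each fixed ball $B\supset T_1$. Combining this with (b) gives, for small $h$ and with constants depending on $\M$ and $B$,
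\begin{equation}\label{global_zeros}
h^{-3/2}\|v\|_{L_2(\M)}+\|v\|_{H^2(B)}\le C|v|_\Nn\qquad\text{if }v\in\Nn,\ v|_\Xi=0.
\end{equation}

For a ball $B$ of radius $r$ we use the scaled norm
$$\tn{w}_B=\|\nabla^2w\|_{L_2(B)}+r^{-1}\|\nabla w\|_{L_2(B)}+r^{-2}\|w\|_{L_2(B)}.$$
Sobolev's inequality reads $\|w\|_{L_\infty(B)}\le Cr^{1/2}\tn{w}_B$.

\subsection{Layer potentials on smooth surfaces}
In this subsection $\M$ is $C^\infty$, and constants depend on $\M$. The first lemma is standard regularity theory.

\begin{lemma}\label{L_transmission}
Let $B$ be a ball of small radius $r$ centered on $\M$, and fix $\kappa<1$ and an integer $k\ge0$. Suppose $u\in H^2(B)$ vanishes on $\M$, $g\in H^k(B)$, and $\langle u,v\rangle=\int gv$ for all $v\in H^2_0(B)$ vanishing on $\M$. Then
$$\sum_{j\le k+4}r^j\|\nabla^ju\|_{L_2(\kappa B\setminus\M)}\le C\Bigl(r^2\tn{u}_B+\sum_{j\le k}r^{4+j}\|\nabla^jg\|_{L_2(B)}\Bigr).$$
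Moreover, $\nabla^2u$ has no jump across $\M$, and $\Delta^2u=g+\nu\sigma$ in $B$, where $\nu$ is the jump of $\partial_n\Delta u$.
\end{lemma}
\begin{proof}
Rescale to $r=1$ and flatten $\M$. Tangential translations preserve the class of functions vanishing on the plane. The method of difference quotients therefore bounds, locally in $H^2$, the tangential derivatives of $u$ of order at most $k+2$. So the Dirichlet data $(0,\partial_nu)$ satisfy $\partial_nu\in H^{k+5/2}_{\rm loc}(\M)$, and the estimate follows from boundary regularity on each side \cite{ADN}.

Now apply Green's formula. Since $\partial_nv$ is arbitrary on $\M$, $\Delta u$ has no jump. Neither has $\nabla u$, and hence neither has $\nabla^2u$. The same formula identifies $\Delta^2u$.
\end{proof}

Write $\V\nu=|\cdot|*(\nu\sigma)$. The map $\nu\mapsto\V\nu|_\M$ is an elliptic pseudodifferential operator of order $-3$ \cite{HLayer}. By \cite[Lemma 5.4]{HRW}, for $g\in L_2(\M)$ there are a unique $\nu\in H^{-3}(\M)$ and a unique affine $P$ such that $\V\nu+P=g$ on $\M$ and $\nu$ has prescribed moments against affine functions. They depend boundedly on $g$ and the moments.

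\begin{lemma}\label{L_layer}
Let $0<t\le2\operatorname{diam}\M$. Suppose $\|g\|_{C^k(\M)}\le At^{3-k}$ for $0\le k\le4$, and the prescribed moments are at most $At^3$. Then $U=\V\nu+P$ satisfies
$$\|\nu\|_{L_\infty(\M)}\le CA,\qquad\|U\|_{C^2(T_{1/2})}\le CAt.$$
\end{lemma}
\begin{proof}
Let $C^r_*$ denote the H\"older--Zygmund spaces. For $r=\frac32,\frac52,\frac72$ we have $\|g\|_{C^r_*}\le CAt^{3-r}$. Pseudodifferential operators act on this scale \cite[Chapter 13]{Taylor}, so a parametrix gives $\|\nu\|_{C_*^{r-3}}+|P|\le CAt^{3-r}$. Interpolating between $r=\frac52$ and $r=\frac72$ bounds $\|\nu\|_\infty$.

For $r<3$, the adjoint of the trace map $B^{4-r}_{1,1}(\R^3)\to B^{3-r}_{1,1}(\M)$ places $\nu\sigma$ in $C_*^{r-4}(\R^3)$. Convolution with $|\cdot|$ gains four derivatives locally, so $\|U\|_{C_*^r}\le CAt^{3-r}$ on a fixed ball containing $T_1$. Now interpolate between $r=\frac32$ and $r=\frac52$.
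\end{proof}

\section{From negative norms to pointwise bounds}\label{S_local}
For a finite set $Y$, a ball $B$ and $w\in H^2(B)$, define the \emph{residual}
$$R_Y(w;B)=\sup\{\langle w,v\rangle\mid v\in H_0^2(B),\ v|_Y=0,\ |v|_\Nn\le1\}.$$
This is the distance in $H^{-2}(B)$ from $\Delta^2w$ to the measures supported on $Y$. It is a seminorm in $w$, and is at most $\|\nabla^2w\|_{L_2(B)}$.

\subsection{Estimates for arbitrary nodes}
\begin{lemma}\label{L_Caccioppoli}
If $B$ has radius $r$ and $w\in H^2(B)$ vanishes on $Y$, then
$$\tn{w}_{\frac12B}\le C\bigl(r^{-2}\|w\|_{L_2(B)}+R_Y(w;B)\bigr).$$
\end{lemma}
\begin{proof}
Take a standard cutoff $\eta\in C_c^\infty(B)$ equal to $1$ on $\frac12B$. Put $P=\|\eta^2\nabla^2w\|_2$, $Q=r^{-1}\|\eta\nabla w\|_2$, $W=r^{-2}\|w\|_2$ and $R=R_Y(w;B)$. Testing with $\eta^4w$ gives $P^2\le CRP+C(R+P)(Q+W)$. Integration by parts gives $Q^2\le CW(P+Q)$. Young's inequality then yields $P+Q\le C(R+W)$.
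\end{proof}

We use the following theorem of Mayboroda and Maz'ya \cite[Corollary 3.3]{MM}. Let $\Omega\subset\R^3$ be any bounded domain, let $z\notin\Omega$, and let $u\in H_0^2(\Omega)$ satisfy $\Delta^2u\in C_c^\infty(\Omega\setminus B(z,4R))$. Then, with an absolute constant,
\begin{equation}\label{MM}
|\nabla u(y)|\le CR^{-5/2}\|u\|_{L_2(\Omega\cap B(z,4R))},\qquad y\in\Omega\cap B(z,R/4).
\end{equation}

\begin{lemma}\label{L_gradient}
Let $y\notin Y$ and $B=B(y,r)$. Suppose $w\in H^2(B)$ vanishes on $Y$, is $C^1$ near $y$, and satisfies $R_Y(w;B(y,t))\le At$ for $0<t\le r$. Then
$$|\nabla w(y)|\le C\bigl(r^{-5/2}\|w\|_{L_2(B)}+Ar^{1/2}\bigr).$$
\end{lemma}
\begin{proof}
Suppose first that $A=0$, so that $w$ is biharmonic in $B\setminus Y$. If $\dist(y,Y)\ge r/100$, this is an interior estimate. Otherwise take $z\in Y$ with $|y-z|<r/100$. Choose $\eta\in C_c^\infty(B)$ equal to $1$ on $\frac12B$, with $\nabla\eta$ supported in a thin shell which misses $Y$. The only elements of $H^{-2}(\R^3)$ supported on $Y$ are combinations of point masses, so $\eta w\in H_0^2(B\setminus Y)$. Apply \eqref{MM} to $\eta w$ with $R=r/20$.

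In general, let $r_j=2^{-j}r$ and $B_j=B(y,r_j)$. Let $v_j$ represent the functional $\langle w,\cdot\rangle$ on $\{v\in H_0^2(B_j)\mid v|_Y=0\}$. Then $\|v_j\|_2\le CAr_j^3$, and $w_j=w-v_j$ has zero residual on $B_j$. By the first case,
$$|\nabla w_0(y)|\le C\bigl(r^{-5/2}\|w\|_{L_2(B)}+Ar^{1/2}\bigr),\qquad|\nabla(w_{j+1}-w_j)(y)|\le CAr_j^{1/2}.$$
If $P$ is the affine Taylor polynomial of $w$ at $y$, then $\|w_j-P\|_{L_2(B_j)}=o(r_j^{5/2})$. For large $j$ the ball $B_j$ misses $Y$, so the interior estimate gives $\nabla w_j(y)\to\nabla w(y)$. Summing over $j$ completes the proof.
\end{proof}

\subsection{Estimates down to the sampling scale}
Throughout this subsection, $(Y,\lambda)$ is either $(Z,\ell)$ or $(\Xi,h)$. In the second case the nodes do not detect multiples of $d$, so these must be subtracted.

\begin{lemma}\label{L_step}
There are constants $\theta\in(0,\frac18)$, $C_0$ and $\Lambda\ge4$ with the following property. Let $B=B(x,r)$, where $x\in\M$ and $\Lambda\lambda\le r\le1/\Lambda$. If $w\in H^2(B)$ vanishes on $Y$, then
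$$\tn{w-\beta d}_{\theta B}\le\tfrac\theta2\tn{w}_B+\Lambda R_Y(w;B)$$
for some $|\beta|\le C_0r^{-1/2}\tn{w}_B$, with $\beta=0$ if $Y=Z$.
\end{lemma}
\begin{proof}
The constants $\theta$ and $C_0$ are fixed below. Suppose there is a counterexample for each $\Lambda=k\ge4$. Rescale and rotate, so that $B$ is the unit ball, $n(0)$ is the third coordinate vector, and $\tn{w_k}_B=1$. The surfaces converge in $C^1$ to the plane $\{y_3=0\}$, and their signed distances $d_k$ converge to $y_3$ in $H^2(B)$. The inequality fails for $\beta=0$, so the residual of $w_k$ is at most $\theta^{-2}/k$.

Along a subsequence, $w_k\to w$ weakly in $H^2(B)$ and uniformly. The nodes approach the plane and become dense in it. So $w$ vanishes on the plane and is biharmonic off it.

\emph{Case 1: $Y=Z$.} By Lemma \ref{L_sampling}(a), rescaled, the trace of $\nabla w_k$ on the surface has $L_2$ norm $O(k^{-1/2})$ in $\frac12B$. Thus $\nabla w$ also vanishes on the plane in $\frac12B$. Boundary regularity in the two half-balls gives $|w(y)|\le C|y|^2$ on $\frac14B$. Put $\beta=0$.

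\emph{Case 2: $Y=\Xi$.} For $\varphi\in C_c^\infty(B)$, the function $d_k\varphi$ is an admissible test function. Hence $\langle w,y_3\varphi\rangle=0$. It follows that the part of $w$ which is odd in $y_3$ is biharmonic in all of $B$. It equals $\beta y_3+O(|y|^2)$ on $\frac14B$, where $|\beta|$ is at most an absolute constant, which we take as $C_0$. The even part vanishes on the plane together with its gradient, so it is $O(|y|^2)$ as in Case 1.

In both cases $w_k-\beta d_k$ vanishes at the nodes, and its residual tends to zero. Lemma \ref{L_Caccioppoli} on $2\theta B$ gives
$$\limsup_k\tn{w_k-\beta d_k}_{\theta B}\le C_1\theta^{3/2},$$
with $C_1$ absolute. This is a contradiction if $\theta$ was chosen with $C_1\theta^{1/2}<\frac12$.
\end{proof}

\begin{proposition}\label{P_local}
There are constants $r_0\le1/\Lambda$ and $C$ with the following property. Let $x\in\M$ and $\Lambda\lambda\le r\le r_0$. Suppose $w\in H^2(B(x,r))$ vanishes on $Y$, is $C^1$ off $Y$, and satisfies
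$$\tn{w}_{B(x,r)}\le Ar,\qquad R_Y(w;B(y,t))\le At\quad\text{whenever }B(y,t)\subset B(x,r).$$
Then for each $t\in[\Lambda\lambda,r]$ there is $|\beta|\le CA$, with $\beta=0$ if $Y=Z$, such that
$$t^{-1}\tn{w-\beta d}_{B(x,t)}+t^{-3/2}\|w-\beta d\|_{L_\infty(B(x,t))}+t^{-1/2}\|\nabla(w-\beta d)\|_{L_\infty(B(x,t/2))}\le CA.$$
\end{proposition}
\begin{proof}
Put $r_j=\theta^jr$ and $w_0=w$. While $r_j\ge\Lambda\lambda$, apply Lemma \ref{L_step} to $w_j$ on $B(x,r_j)$ and set $w_{j+1}=w_j-\beta_jd$. Write $m_j=r_j^{-1}\tn{w_j}_{B(x,r_j)}$. Then $|\beta_j|\le C_0r_j^{1/2}m_j$, and since $|\nabla^2d|\le2$,
$$R_Y(w_j;B(x,r_j))\le Ar_j+Cr_j^{3/2}\sum_{i<j}|\beta_i|.$$
Therefore $m_{j+1}\le\frac12m_j+CA+Cr_0\max_{i\le j}m_i$. If $r_0$ is small, induction gives $m_j\le CA$, and so $\sum|\beta_j|\le CA$.

Choosing $j$ with $r_{j+1}<t\le r_j$ bounds the first term, and Sobolev's inequality bounds the second. For the third, apply Lemma \ref{L_gradient} to $w-\beta d$ on $B(y,t/2)$, where $y\in B(x,t/2)\setminus Y$.
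\end{proof}

\section{Topology of the reconstruction}\label{S_topology}
\begin{theorem}\label{T_topology}
There are absolute constants $c,C>0$ such that the following holds. Let $\M$ satisfy Assumption \ref{A_reach}, put $\tau=c/\sigma(\M)$, and suppose that $\ep+h^2/\ep\le\tau$. Then
\begin{equation}\label{rough_gradient}
|\nabla s-\nabla d|\le C\bigl(\sigma(\M)(\ell+|d|)\bigr)^{1/2}\le\tfrac12\qquad\text{on }T_\tau\setminus Z.
\end{equation}
The zero set of $s$ in $T_\tau$ is a Lipschitz graph
$$\Sigma=\{x+\psi(x)n(x)\mid x\in\M\},\qquad\tfrac23|s(x)|\le|\psi(x)|\le2|s(x)|\le h.$$
It is ambient isotopic to $\M$. Within $T_\tau$, the function $s$ is positive outside $\Sigma$ and negative inside.
\end{theorem}
\begin{proof}
Let $F=d\,\chi(d)$, where $\chi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ on $[-\frac14,\frac14]$. Then $|\nabla^2F|\le C$ and $|F|_\Nn^2\le C\sigma(\M)$. Note that $\sigma(\M)$ is bounded below by an absolute constant.

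The function $w=s-F$ vanishes on $Z$, and $\langle w,v\rangle=-\langle F,v\rangle$ whenever $v|_Z=0$. Hence $|w|_\Nn\le|F|_\Nn$ and $R_Z(w;B(y,t))\le Ct^{3/2}$. Lemma \ref{L_sampling}(a) and Poincar\'e's inequality give $\tn{w}_{B(x,r_0)}\le C|w|_\Nn$ for $x\in\M$.

So Proposition \ref{P_local} applies with $Y=Z$, $r=r_0$ and $A=C\sigma(\M)^{1/2}$. Given $y\in T_\tau\setminus Z$, let $x$ be its nearest point on $\M$ and take $t=\max(\Lambda\ell,3|d(y)|)$. This proves \eqref{rough_gradient}, provided $c$ is small.

Consequently, the Lipschitz function $t\mapsto s(x+tn(x))$ has slope in $[\frac12,\frac32]$ for $|t|<\tau$. Comparing $s-d$ at $x$ and at the nearest sample gives $|s(x)|\le h/2$. Since $h\le\tau/2$, there is exactly one zero $t=\psi(x)$, and it obeys the stated bounds. The slope bound also shows that $\psi$ is Lipschitz.

For $u\in[0,1]$, act on the normal segment through $x$ by the piecewise linear map which fixes $\pm\tau$ and sends $0$ to $u\psi(x)$. Extended by the identity, this is the required isotopy.
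\end{proof}

\begin{remark}
The surface $\Sigma$ is exactly the union of the components of $\{s=0\}$ which meet $\Xi$. Some such selection is unavoidable. Since $s-p$ is bounded, the full zero set is unbounded whenever $p$ is not constant.
\end{remark}

\section{Accuracy of the reconstruction}\label{S_accuracy}
We now strengthen the hypotheses.
\begin{assumption}\label{A_smooth}
The surface $\M$ is $C^\infty$, and $\ell$ is smaller than a constant which depends on $\M$ (and on the bound for the mesh ratio, when one is assumed).
\end{assumption}
We measure the error by
$$e_0=\max_\M|\psi|,\qquad e_1=\sup_{\Sigma\setminus\Xi}|\nabla s\times\nabla d|.$$
Thus $e_0$ is the Hausdorff distance between $\Sigma$ and $\M$, and it is comparable to $\|s\|_{L_\infty(\M)}$. The quantity $e_1$ is comparable to the largest angle between corresponding normals, and to $\|\nabla_\M\psi\|_\infty$.

\subsection{The gradient of the interpolant}
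\begin{proposition}\label{P_gradient}
Under Assumption \ref{A_smooth}, $|\nabla s-\nabla d|\le C(\ell+|d|)$ on $T_\tau\setminus Z$, and $\tn{s-d}_{B(x,\Lambda\ell)}\le C\ell^{3/2}$ for $x\in\M$. Consequently,
$$e_0\le Ch\ell,\qquad e_1\le C\ell,\qquad\max_{z\in Z}|a_z|\le C\ell.$$
\end{proposition}
\begin{proof}
Let $u$ minimize $|u|_\Nn$ subject to $u=0$ and $\nabla u=n$ on $\M$. It is biharmonic off $\M$ and smooth up to $\M$ from each side. It is orthogonal to every function which vanishes near $\M$. So a cutoff and Green's formula give smooth densities $\nu_0,\nu_1$ with
$$\langle u,v\rangle=\int_\M(\nu_0v+\nu_1\partial_nv)\diff\sigma,\qquad v\in\Nn.$$

Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\tilde u=u-\chi(d/\ep)(u-d)$. On $T_{1/2}$ we have $|\nabla^j(u-d)|\le C|d|^{2-j}$ for $j\le2$. The same bounds therefore hold for $\tilde u-d$, and $\nabla^2(\tilde u-u)$ is bounded and supported in $T_{2\ep}$.

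The function $w=s-\tilde u$ vanishes on $Z$. If $v|_Z=0$, then Lemma \ref{L_sampling}(a) gives
$$|\langle w,v\rangle|=|\langle\tilde u,v\rangle|\le C\ell^{1/2}|v|_\Nn.$$
If $v$ is supported in a ball $B$ of radius $t$, the right side gains a factor $t$. This is because $\sigma(\M\cap B)\le Ct^2$ and $\operatorname{vol}(T_{2\ep}\cap B)\le C\ep t^2$. Taking $v=w$ and using \eqref{global_zeros}, we also get $\tn{w}_{B(x,r_0)}\le C\ell^{1/2}$.

Apply Proposition \ref{P_local} with $Y=Z$ and $A=C\ell^{1/2}$, choosing $t$ as in the proof of Theorem \ref{T_topology}. This gives the first two claims, and the bounds on $e_0$ and $e_1$ follow. Finally, near a node $z$, the function $s-d$ is $a_z|\cdot-z|$ plus a $C^1$ function. So $|a_z|\le\limsup_{y\to z}|\nabla(s-d)(y)|$.
\end{proof}

When $\ep$ is comparable to $h$, this gives $e_0\le Ch^2$. We next show that the error improves when $\ep$ moves away from $h$ in either direction.

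\subsection{Large offsets}
\begin{theorem}\label{T_large}
Suppose Assumption \ref{A_smooth} holds and $\ep\ge h$. Then, with no condition on the mesh ratio,
$$e_0\le Ch^3/\ep,\qquad e_1\le Ch^2/\ep.$$
\end{theorem}
\begin{proof}
By Proposition \ref{P_gradient}, we may assume that $\ep/h$ is large. Fix $x\in\M$ and let $B=B(x,\ep)$. This ball contains no off-surface node, and $\tn{s-d}_B\le C\ep^{3/2}$. Lemma \ref{L_sampling}(b), applied to $s-d$, gives
\begin{equation}\label{trace_small}
\|s\|_{L_2(\M\cap\frac34B)}\le Ch^{3/2}\ep^{3/2}.
\end{equation}
Take a standard cutoff $\eta\in C_c^\infty(\frac34B)$ equal to $1$ on $\frac12B$. Let $w\in H_0^2(B)$ have least energy subject to $w=\eta s$ on $\M$. Comparison with $\eta(s-d)$ shows that $\tn{w}_B\le C\ep^{3/2}$.

We first estimate $\|w\|_2$ by duality, in the manner of \cite{NS}. Given $g\in L_2(B)$, let $\zeta\in H_0^2(B)$ vanish on $\M$ and satisfy $\langle\zeta,v\rangle=\int gv$ for all $v$ in the same class. Then $\tn{\zeta}_B\le C\ep^2\|g\|_2$. By Lemma \ref{L_transmission} and the trace theorem, $\Delta^2\zeta=g+\nu_\zeta\sigma$ with $\|\nu_\zeta\|_{L_2(\M\cap\frac34B)}\le C\ep^{1/2}\|g\|_2$. Minimality gives $\langle\zeta,w\rangle=0$, so
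$$\int gw=\langle\zeta,w-\eta s\rangle+\int g\eta s=-\int_\M\nu_\zeta\,\eta s\diff\sigma.$$
With \eqref{trace_small}, this yields $\|w\|_{L_2(B)}\le C\ep^2h^{3/2}$.

Now $u=s-w$ vanishes on $\M\cap\frac12B$, and is orthogonal to every $v\in H_0^2(B)$ vanishing on $\M$. Apply Lemma \ref{L_transmission} to $u-d$ on $\frac12B$, with right side $-\Delta^2d$. We find that $u\in C^{2,1}(\frac14B)$ and $\Delta^2u=\nu\sigma$ there, with
$$\|u\|_{C^2}\le C,\qquad|\nabla^3u|+|\nu|\le C/\ep.$$

Suppose $B(y,t)\subset\frac14B$ and $v\in H_0^2(B(y,t))$ vanishes on $\Xi$. Then $\langle w,v\rangle=-\int\nu v\diff\sigma$. By \eqref{global_zeros}, it follows that $R_\Xi(w;B(y,t))\le At$ with $A=Ch^{3/2}/\ep$. Lemma \ref{L_Caccioppoli} then gives $\tn{w}_{\frac18B}\le CA\ep$.

Apply Proposition \ref{P_local} with $Y=\Xi$, $r=\ep/8$ and $t=\Lambda h$, and put $G=u+\beta d$. On $B(x,2h)$ we obtain
\begin{equation}\label{jet}
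|s-G|+h|\nabla(s-G)|\le Ch^3/\ep,\qquad G|_\M=0,\qquad\|G\|_{C^2}\le C,\qquad|\nabla^3G|\le C/\ep.
\end{equation}
Thus $|s(x)|\le Ch^3/\ep$. Since $\nabla G(x)$ is normal to $\M$, the bound for $e_1$ follows as well.
\end{proof}

\subsection{Small offsets}
When $\ep\ll h$, it is natural to group the three nodes which belong to one sample. Put
$$D_\xi=|\cdot-\xi^+|-|\cdot-\xi^-|,\qquad S_\xi=|\cdot-\xi^+|+|\cdot-\xi^-|,\qquad Q_\xi=S_\xi-2|\cdot-\xi|.$$
Then
\begin{equation}\label{multipoles}
s=p+\sum_{\xi\in\Xi}\bigl(m_\xi|\cdot-\xi|+b_\xi D_\xi+c_\xi Q_\xi\bigr),\qquad a_{\xi^\pm}=c_\xi\pm b_\xi,\quad a_\xi=m_\xi-2c_\xi.
\end{equation}
Everywhere $|D_\xi|,|Q_\xi|\le2\ep$ and $|\nabla Q_\xi|\le4$. At distance $r\ge2\ep$ from $\xi$, Taylor's theorem gives
\begin{equation}\label{far_field}
|\nabla^kD_\xi|\le C\ep r^{-k},\qquad|\nabla^kQ_\xi|\le C\ep^2r^{-1-k}.
\end{equation}
On the surface the dipole $D_\xi$ is smaller, because
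\begin{equation}\label{dipole}
D_\xi(y)=-4\ep\,\frac{n(\xi)\cdot(y-\xi)}{S_\xi(y)}.
\end{equation}

\begin{lemma}\label{L_dipole}
Let $x\in\M$ and $r=|x-\xi|$, and let $\partial_n$ denote differentiation in the direction $n(x)$. Then
$$|\nabla_\M^kD_\xi(x)|\le C\ep(r+\ep)^{1-k},\qquad|\partial_n^2D_\xi(x)|\le C\ep/(r+\ep).$$
If $r\ge4\ep$ and $|t|\le\ep$, then $|\partial_n^2D_\xi(x+tn(x))|\le C(\ep/r+\ep^2/r^3)$.
\end{lemma}
\begin{proof}
Both $R_\pm=|x-\xi^\pm|$ are comparable to $r+\ep$. By \eqref{flat}, the numerator in \eqref{dipole}, restricted to $\M$, vanishes to second order at $\xi$. This gives the first bound. Next, at $x$ we have
$$\partial_nS_\xi=n(x)\cdot(x-\xi)\Bigl(\frac1{R_+}+\frac1{R_-}\Bigr)+\ep\,n(x)\cdot n(\xi)\frac{D_\xi}{R_+R_-}=O(r+\ep),$$
and $\partial_n^2S_\xi=O(1/(r+\ep))$. Differentiating \eqref{dipole} twice gives the second bound. The last bound follows from it and \eqref{far_field} with $k=3$.
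\end{proof}

\begin{theorem}\label{T_small}
Suppose the mesh ratio is at most $\rho$, Assumption \ref{A_smooth} holds, and $\ep\le h$. With $L=\log(1/h)$,
$$e_0\le C(\ep^2+h^3L),\qquad e_1\le C(\ep+h^2L).$$
Moreover,
\begin{equation}\label{coefficients}
\ep|b_\xi|\le Ch^2,\qquad|m_\xi|+|c_\xi|\le C(\ep+h^2L).
\end{equation}
\end{theorem}
\begin{proof}
Proposition \ref{P_gradient} gives $\ep|b_\xi|\le Ch^2$. It also proves the theorem unless $\ep/h$ is small, so we assume this. Set
$$c_*=\max_\xi|c_\xi|,\qquad\delta=h^3L+c_*\ep.$$
We repeatedly use that a ball of radius $t\ge h$ contains at most $Ct^2/h^2$ samples.

\emph{Step 1: a comparison potential.} Let $g$ be the restriction of $\sum(b_\xi D_\xi+c_\xi Q_\xi)$ to $\M$. Split each summand by a smooth dyadic partition of unity in $|x-\xi|$. This gives $g=g_0+\sum_{j=1}^Jg_j$ with $J\le CL$. Here $g_0$ collects distances at most $2h$, and $g_j$ collects distances in $[t_j/2,2t_j]$, where $t_j=2^jh$. By \eqref{far_field} and Lemma \ref{L_dipole},
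$$|g_0|\le C\delta,\qquad\|g_j\|_{C^k(\M)}\le C\Bigl(1+\frac{c_*\ep^2}{h^2t_j^2}\Bigr)t_j^{3-k}\qquad(j\ge1,\ k\le4).$$
For affine $P$, the side conditions in \eqref{interpolant} give $\sum m_\xi P(\xi)=-2\ep\sum b_\xi\,n(\xi)\cdot\nabla P$. So $\mu=\sum m_\xi\delta_\xi$ has bounded moments.

Apply Lemma \ref{L_layer} to each $-g_j$, $j\ge1$, with zero moments. Apply it once more, with $t=1$, to the zero function with the moments of $\mu$. Summing, we obtain $U=\V\nu+P$ such that $U=g_0-g$ on $\M$, the measure $\mu-\nu\sigma$ annihilates affine functions, and
\begin{equation}\label{U_bounds}
\|\nu\|_\infty\le C\Bigl(L+\frac{c_*\ep^2}{h^4}\Bigr)\le\frac{C\delta}{h^3},\qquad\|U\|_{C^2(T_{1/2})}\le C\Bigl(1+\frac{c_*\ep^2}{h^3}\Bigr).
\end{equation}

\emph{Step 2: the remainder.} Define $w$ by
\begin{equation}\label{splitting}
s=w+U+\sum_\xi(b_\xi D_\xi+c_\xi Q_\xi).
\end{equation}
Then $w=s-g_0$ on $\M$, so $|w|\le C\delta$ on $\Xi$. Up to an affine function, $w=|\cdot|*(\mu-\nu\sigma)$. By \eqref{representation}, $\langle w,v\rangle=8\pi\int\nu v\diff\sigma$ whenever $v|_\Xi=0$.

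Interpolate $w|_\Xi$ by a sum $W$ of disjoint bumps of radius $q/2$, so that $|\nabla^jW|\le C\delta h^{-j}$. By \eqref{global_zeros} and \eqref{U_bounds},
$$|\langle w-W,v\rangle|\le C\delta h^{-3/2}|v|_\Nn\qquad\text{if }v|_\Xi=0.$$
As in Proposition \ref{P_gradient}, the right side gains a factor $t$ if $v$ is supported in a ball of radius $t$, and the choice $v=w-W$ bounds $\tn{w-W}_{B(x,r_0)}$. So Proposition \ref{P_local} applies with $Y=\Xi$ and $A=C\delta h^{-3/2}$. For each $x\in\M$ it provides $\beta$ with
\begin{equation}\label{remainder}
|w-\beta d|+h|\nabla(w-\beta d)|\le C\delta\qquad\text{on }B(x,2h).
\end{equation}
In particular, $e_0\le C\delta$. Since $w-m_\xi|\cdot-\xi|$ is $C^1$ near $\xi$, we also have $|m_\xi|\le C\delta/h$.

\emph{Step 3: the bound for $c_*$.} Apply the second difference $f\mapsto f(\xi^+)-2f(\xi)+f(\xi^-)$ to \eqref{splitting}. It annihilates $s$, $d$ and $D_\xi$, and takes the value $-4\ep$ on $Q_\xi$. The contribution of $w$ is $O(\ep\delta/h)$, by \eqref{remainder}. By Lemma \ref{L_dipole}, the other dipoles contribute at most
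$$C\ep^2h^2\sum_{\zeta\in\Xi\setminus\{\xi\}}\Bigl(\frac1{|\zeta-\xi|}+\frac\ep{|\zeta-\xi|^3}\Bigr)\le C\ep^2.$$
The function $U$ and the other $Q_\zeta$ contribute at most $C\ep^2(1+c_*\ep^2/h^3)$. Therefore
$$c_*\le C\bigl(\ep+h^2L+c_*\ep/h\bigr).$$
Since $\ep/h$ is small, $c_*\le C(\ep+h^2L)$, and so $\delta\le C(\ep^2+h^3L)$. This proves \eqref{coefficients} and the bound for $e_0$.

\emph{Step 4: normals.} Let $y=x+\psi(x)n(x)\notin\Xi$. We estimate the part of $\nabla s(y)$ orthogonal to $n(x)$, using \eqref{splitting}. The term $w$ contributes $O(\delta/h)$.

Call $\xi$ \emph{near} if $r=|x-\xi|\le3h$. There are boundedly many such samples. Each near $c_\xi Q_\xi$ contributes $O(c_*)$. For near $\xi$ we have $|\psi(x)|\le Ce_1r$, because $\psi(\xi)=0$. So $|n(\xi)\cdot(y-\xi)|\le C(r^2+e_1r)$. Differentiating \eqref{dipole}, we see that $b_\xi D_\xi$ contributes at most $C|b_\xi|(\ep+e_1)\le C(h^2+\ell e_1)$.

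Let $H$ be the sum of $U$ and the remaining terms. On $\M$ it equals $g_0$ minus the near terms, so $|\nabla_\M H(x)|\le C(h^2+c_*)$. By \eqref{far_field} and \eqref{U_bounds}, $|\nabla^2H|\le CL$ on $B(x,2h)$. Altogether,
$$e_1\le C(\delta/h+c_*+h^2+L\delta+\ell e_1).$$
Since $\ell$ is small, the last term can be absorbed, and the theorem follows.
\end{proof}

\section{Sharpness on the sphere}\label{S_sphere}
In this section $\M=\Sph^2$, so that $d=|x|-1$ and $\partial_n$ is the radial derivative.

\subsection{Lower bounds for the error}
\begin{theorem}\label{T_lower}
Consider a sequence of samples of $\Sph^2$ with bounded mesh ratio, and offsets with $\ell\to0$. There are $c,C_*>0$ such that, for all sufficiently late terms of the sequence,
\begin{itemize}
\item[(a)] $e_0\ge ch^3/\ep$ if $\ep\ge C_*h$;
\item[(b)] $e_0\ge c(\ep^2+h^3)$ if $\ep\log(1/h)/h\to0$.
\end{itemize}
\end{theorem}
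\begin{proof}
We begin with two observations.

The first is that a conical singularity forces an error. Let $\bar f(r)$ be the mean of $f$ over the circle $\{x\in\Sph^2\mid|x-\xi|=r\}$. The functional $\bar f(2t)-4\bar f(t)+3\bar f(0)$ annihilates affine functions, whose means are affine in $r^2$. It equals $-2t$ on $|\cdot-\xi|$. It is $O(t^4)$ on $C^4$ functions, whose means are even in $r$. So if $f=a|\cdot-\xi|+F+\text{(affine)}$ on the cap $|x-\xi|\le2t$, then
\begin{equation}\label{cone}
8\|f\|_\infty\ge2|a|t-Ct^4\|F\|_{C^4},
\end{equation}
with both norms taken on the cap.

The second concerns the mean $S(r)$ of $s$ over $\{|x|=r\}$. Direct integration gives
$$T(r):=rS(r)=p(0)r+\sum_{z\in Z}a_z\frac{(r+|z|)^3-\bigl|r-|z|\bigr|^3}{6|z|}.$$
Thus $T$ is a $C^2$ cubic spline with knots $1$ and $1\pm\ep$. It is linear for $r\ge1+\ep$, because $\sum a_z=0$. For $r\le1-\ep$ we have $S(r)=\text{const}+\frac13r^2\sum a_z/|z|$. Proposition \ref{P_gradient} gives $S'=1+O(\ell)$ at the knots. Therefore
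\begin{equation}\label{moment}
\sum_{z\in Z}\frac{a_z}{|z|}=\frac32+O(\ell),\qquad T''(1-\ep)=3+O(\ell),\qquad T''(1+\ep)=0.
\end{equation}
The jump of $T'''$ at $1$ is $-2\sum_{\xi\in\Xi}a_\xi$. Hence
\begin{equation}\label{middle}
T''(1)=\frac32+\ep\sum_{\xi\in\Xi}a_\xi+O(\ell).
\end{equation}

\emph{Case 1: $\ep\ge C_*h$.} By Proposition \ref{P_gradient}, $|s-d|\le Ch\ep$ on each of the three spheres which carry nodes. So $T(r)=r(r-1)+O(h\ep)$ at the knots. The usual relation for cubic splines gives
$$T''(1-\ep)+4T''(1)+T''(1+\ep)=\frac6{\ep^2}\bigl(T(1-\ep)-2T(1)+T(1+\ep)\bigr)=12+O(h/\ep).$$
With \eqref{moment} and \eqref{middle}, this yields $\ep\sum a_\xi=\frac34+O(\ell+h/\ep)$. So if $C_*$ is large, some sample has $a_\xi\ge ch^2/\ep$.

The function $F=s-a_\xi|\cdot-\xi|$ is biharmonic in $B(\xi,\min(q,h))$. By \eqref{jet}, $|a_\xi|\le Ch^2/\ep$, and $F$ differs there from the quadratic Taylor polynomial of $G$ by $O(h^3/\ep)$. Interior estimates give $\|F\|_{C^4}\le C/(h\ep)$ on the ball of half this radius. Now (a) follows from \eqref{cone}, with $t$ a small multiple of $h$.

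\emph{Case 2: $\ep\le\gamma h^{3/2}$, where $\gamma$ is a small constant.} On the sphere, \eqref{dipole} reads $D_\xi=\ep r-\ep rQ_\xi/S_\xi$, where $r=|\cdot-\xi|$. Put $m_\xi'=m_\xi+\ep b_\xi$ and $\kappa=\ep+h^2L$. By \eqref{coefficients},
$$s|_{\Sph^2}=p+\sum_\xi\bigl(m'_\xi|\cdot-\xi|+\phi_\xi\bigr),\qquad|\phi_\xi|\le C\kappa\ep,\qquad|\nabla_\M^k\phi_\xi|\le C\kappa\ep^2r^{-1-k}\quad(r\ge2\ep).$$
Since $\sum m_\xi=0$, expanding $1/(1\pm\ep)$ gives $\sum a_z/|z|=-2\ep\sum b_\xi+O(\kappa\ep^2/h^2)$. By \eqref{moment}, $\sum m'_\xi=\ep\sum b_\xi\to-\frac34$. Thus $m_*=\max|m'_\xi|\ge ch^2$.

At a sample $\xi$ attaining this maximum, apply \eqref{cone} to $s-\phi_\xi$. For $t\le q/4$,
$$8\|s\|_{L_\infty(\Sph^2)}\ge2m_*t-Ct^4\bigl(m_*h^{-3}+\kappa\ep^2h^{-5}\bigr)-C\kappa\ep.$$
Take $t$ to be a small multiple of $h$. Since $\kappa\ep\le(\gamma^2+o(1))h^3$, we obtain $e_0\ge ch^3$ once $\gamma$ is small. Fix such a $\gamma$.

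\emph{Case 3: $\ep\ge\gamma h^{3/2}$ and $\ep L/h\to0$.} Now $|m_\xi|+|c_\xi|\le C\ep$, so $\ep\sum a_\xi\to0$. By \eqref{middle}, the mean of $\partial_n^2s$ over $\Sph^2$ is
\begin{equation}\label{mean_second}
S''(1)=T''(1)-2S'(1)\to-\tfrac12.
\end{equation}
Let $H_\xi$ be $s$ with the three terms belonging to $\xi$ removed. The second difference of those terms at $\xi$ is $2\ep a_\xi$, while that of $s$ is zero. So $\partial_n^2H_\xi(y_\xi)=-2a_\xi/\ep$ at some point $y_\xi$ between $\xi^-$ and $\xi^+$.

Let $\xi$ be a sample nearest to $x\in\Sph^2$. We claim that $\partial_n^2H_\xi(x)-\partial_n^2H_\xi(y_\xi)\to0$ uniformly. For $\zeta\ne\xi$ write $r=|\zeta-\xi|$, and note that $|x-\zeta|\ge r/2$. The terms of \eqref{multipoles} contribute to this difference as follows.
\begin{itemize}
\item The terms $m_\zeta|\cdot-\zeta|$ contribute at most $C\ep h\sum r^{-2}\le C\ep L/h$.
\item The terms $c_\zeta Q_\zeta$ contribute at most $C\ep^3/h^3$.
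\item The dipoles with $r\le h^{1/2}$ contribute at most $C(h^{1/2}+\ep/h)$, by Lemma \ref{L_dipole}.
\item The other dipoles contribute at most $Ch^3\sum_{r>h^{1/2}}r^{-3}\le Ch^{1/2}$, by \eqref{far_field}.
\end{itemize}
This proves the claim. Also $|\partial_n^2(s-H_\xi)(x)|\le C\ep/|x-\xi|$, and the mean of this bound over $\Sph^2$ is $O(\ep/h)$. Comparing with \eqref{mean_second}, we find a sample with $|a_\xi|\ge\ep/5$.

On the cap of radius $\ep$ about this sample, $F=s-p-a_\xi|\cdot-\xi|$ is the sum of $c_\xi S_\xi+b_\xi D_\xi$ and $H_\xi-p$. By \eqref{far_field}, Lemma \ref{L_dipole} and \eqref{coefficients}, $\|F\|_{C^4}\le C\ep^{-2}$. Applying \eqref{cone} with $t$ a small multiple of $\ep$ gives $e_0\ge c\ep^2$. Cases 2 and 3 together prove (b).
\end{proof}

\subsection{Failure for offsets below $h^2$}
\begin{theorem}\label{T_failure}
There are samples $\Xi_N\subset\Sph^2$ with $N$ points and bounded mesh ratio, a point $x_0\in\Sph^2$, and $\tau_0>0$ with the following property. If $\ep=o(h^2)$ and $0<t<\tau_0$, then for all large $N$,
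$$s((1+t)x_0)<0<s((1-t)x_0),$$
while the opposite inequalities hold at $-x_0$. In particular, $s$ has zeros on both spheres $|x|=1\pm t$.
\end{theorem}
\begin{proof}
\emph{Step 1: the limit problem.} For a spherical harmonic $Y$ of degree $k$, let $u_Y=\frac12(r^{k+2}-r^k)Y$ when $r=|x|\le1$. For $r\ge1$, let
$$u_Y=\begin{cases}(1-r^{-1})Y,&k=0,\\ \frac13(r-r^{-2})Y,&k=1,\\ \frac12(r^{1-k}-r^{-1-k})Y,&k\ge2.\end{cases}$$
Then $u_Y\in\Nn\cap C^1$, and on $\Sph^2$ we have $u_Y=0$ and $\partial_nu_Y=Y$. Inside the sphere, $\Delta u_Y=(2k+3)r^kY$. Outside, $\Delta u_Y=0$ for $k\le1$, and $\Delta u_Y=-(2k-1)r^{-1-k}Y$ for $k\ge2$.

On $\Nn$ we have $\langle u,v\rangle=\int\Delta u\,\Delta v$. So for $v\in\Nn$ vanishing on $\Sph^2$, Green's formula gives
$$\langle u_Y,v\rangle=\lambda_k\int Y\,\partial_nv\diff\sigma,\qquad\lambda_0=3,\quad\lambda_1=5,\quad\lambda_k=4k+2\ \ (k\ge2).$$
Let $\omega$ be a positive polynomial with $\int\omega\diff\sigma=1$ and harmonic components $\omega_k$. Then $u=\sum_ku_{\omega_k}/\lambda_k$ satisfies
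\begin{equation}\label{limit_problem}
\langle u,v\rangle=\int\omega\,\partial_nv\diff\sigma\qquad\text{for }v\in\Nn,\ v|_{\Sph^2}=0.
\end{equation}
The addition theorem and the generating function of the Legendre polynomials give
$$\partial_nu(x)=\frac1{4\pi}\int_{\Sph^2}\Bigl(\frac1{2|x-y|}-\frac16+\frac{x\cdot y}{10}\Bigr)\omega(y)\diff\sigma(y).$$
At $y=-x$ the bracket equals $\frac14-\frac16-\frac1{10}=-\frac1{60}$. Fix $x_0$, and take $\omega(y)$ proportional to $(1-x_0\cdot y)^j+1$ with $j$ large. This density concentrates at $-x_0$ and tends to zero uniformly away from that point. So we may fix $j$ such that
\begin{equation}\label{reversal}
\partial_nu(x_0)<0<\partial_nu(-x_0).
\end{equation}

\emph{Step 2: the samples.} By \cite[Theorem 2]{GL}, for large $N$ the sphere can be divided into $N$ cells of equal $\omega\sigma$-measure, each containing and contained in caps of radius comparable to $N^{-1/2}$. Let $\Xi_N$ consist of the centers of the inner caps. Then $h$ and $q$ are comparable to $N^{-1/2}$, and $N^{-1}\sum\delta_\xi\to\omega\sigma$ weakly. Our hypothesis says that $\ep N\to0$.

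\emph{Step 3: convergence.} Let $\eta_\xi$ be a standard cutoff supported in $B_\xi=B(\xi,q/2)$ and equal to $1$ on $\frac12B_\xi$. The function $F=-\frac12\sum\eta_\xi D_\xi$ agrees with $d$ on $Z$, and $|F|\le\ep$. Moreover,
$$\Delta^2\bigl(-\tfrac12\eta_\xi D_\xi\bigr)=4\pi(\delta_{\xi^+}-\delta_{\xi^-})+f_\xi,\qquad|f_\xi|\le C\ep q^{-4},\qquad\operatorname{supp}f_\xi\subset B_\xi.$$
The left side annihilates every affine $P$, so $\int f_\xi P=-8\pi\ep\,n(\xi)\cdot\nabla P$.

Put $w_N=(s-F)/(8\pi\ep N)$, and let $v\in\Nn$ vanish on $Z$. Then $\langle s-F,v\rangle=-\sum\int f_\xi v$. For each $\xi$, Poincar\'e's inequality provides an affine $P$, whose gradient is the mean of $\nabla v$ over $\Sph^2\cap B_\xi$, with $\|v-P\|_{L_2(B_\xi)}\le Cq^2\|\nabla^2v\|_{L_2(B_\xi)}$. Summing over $\xi$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{discrete_problem}
\langle w_N,v\rangle=\int\Omega_N\cdot\nabla v\diff\sigma+O(q^{1/2}|v|_\Nn),\qquad\Omega_N=\frac1N\sum_\xi\frac{\mathbf 1_{\Sph^2\cap B_\xi}}{\sigma(\Sph^2\cap B_\xi)}\,n(\xi).
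\end{equation}
The fields $\Omega_N$ are bounded and converge weakly in $L_2(\Sph^2)$ to $\omega n$.

Taking $v=w_N$ and using \eqref{global_zeros} shows that $w_N$ is bounded in $\Nn$ and in $H^2_{\rm loc}$. Let $w$ be a weak limit of a subsequence. The convergence is locally uniform, $w=0$ on $\Sph^2$, and $\nabla w_N\to\nabla w$ in $L_2(\Sph^2)$. By \eqref{discrete_problem} and \eqref{limit_problem},
$$\langle w,w\rangle\le\lim\langle w_N,w_N\rangle=\int\omega\,\partial_nw\diff\sigma=\langle u,w\rangle.$$
Next, subtract from $u$ bumps of radius $\ep/2$ and height $u(\xi^\pm)=O(\ep)$ at the off-surface nodes. The result vanishes on $Z$, equals $u$ near $\Sph^2$, and differs from $u$ by $O((\ep N)^{1/2})$ in $|\cdot|_\Nn$. Using it in \eqref{discrete_problem} gives $\langle w,u\rangle=\langle u,u\rangle$. Hence $|w-u|_\Nn=0$, and so $w=u$.

Since $|F|/(\ep N)\to0$, we conclude that $s/(8\pi\ep N)\to u$ locally uniformly. The theorem now follows from \eqref{reversal}.
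\end{proof}

\appendix
\section{Sampling inequalities near a surface}\label{S_sampling}
We prove Lemma \ref{L_sampling} by recovering affine functions locally from their values at the nodes. Tangential slopes are read from samples, and the normal slope from a pair of nodes at distance $\ep$. The second step is the source of the term $h^2/\ep$.

\begin{proof}[Proof of Lemma \ref{L_sampling}]
Let $x\in E$, $h\le t\le c$ and $B=B(x,12t)$. Let $g$ be the mean of $\nabla v$ over $B$, and put $A=\|\nabla^2v\|_{L_2(B)}$. The inequalities of Morrey and Poincar\'e give
\begin{equation}\label{Morrey}
|v(y)-v(z)-g\cdot(y-z)|\le C|y-z|^{1/2}A,\qquad y,z\in B.
\end{equation}
Let $\tau_1,\tau_2$ be an orthonormal basis of the tangent plane at $x$. Choose a sample $\xi_0$ within $h$ of $x$. Choose samples $\xi_i$ within $h$ of the points of $\M$ lying over $x+10t\tau_i$.

The tangential part of $(\xi_i-\xi_0)/(10t)$ is within $\frac15$ of $\tau_i$. Its normal part is $O(t)$, by \eqref{flat}. Since $v$ vanishes at these samples, \eqref{Morrey} shows that the tangential part $g'$ of $g$ satisfies
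\begin{equation}\label{tangential}
|g'|\le C\bigl(t^{-1/2}A+t|g|\bigr).
\end{equation}

For (b), take $t=h$. For $y\in\M\cap B(x,h)$, apply \eqref{Morrey} with $z=\xi_0$. With \eqref{flat} and \eqref{tangential}, this gives
$$|v(y)|\le C\bigl(h^{1/2}A+h^2|g|\bigr)\le Ch^{1/2}\|\nabla v\|_{H^1(B)}.$$
Thus $\|v\|_{L_2(\M\cap B(x,h))}^2\le Ch^3\|\nabla v\|^2_{H^1(B)}$.

For (a), take $t=\max(h,\ep)$, so that $t\le t^2/\ep\le\ell$. Applying \eqref{Morrey} to $\xi_0^+$ and $\xi_0$ gives $|g\cdot n(\xi_0)|\le C\ep^{-1/2}A$. Since $|n(\xi_0)-n(x)|\le Ct$ and $t$ is small, \eqref{tangential} now yields $|g|\le C\ep^{-1/2}A$. By the trace and Poincar\'e inequalities,
$$\|\nabla v\|^2_{L_2(\M\cap B(x,t))}\le C\bigl(t^2|g|^2+tA^2\bigr)\le C\ell A^2.$$
By \eqref{Morrey}, we also have $|v|^2\le C\ell A^2$ on $B$.

In either case, cover $E$ by balls $B(x,t)$ centered at a maximal $t$-separated subset of $E$. The balls $B(x,12t)$ have bounded overlap, and summation gives the lemma with $K=12$.
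\end{proof}

\end{document}
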